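\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAc}{\mathsf{MA}(\mathrm{countable})}
\newcommand{\cofN}{\mathsf{cof}(\mathcal{N})}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\re}{\upharpoonright}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RRR}{\mathbb{R}}
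\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title[Connected Bernstein sets]{Countable dense homogeneity of connected Bernstein sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in $\ZFC$ that the Hilbert space $\ell_2$ can be split into two Bernstein sets, all of whose open subspaces are countable dense homogeneous. This yields a non-trivial countable dense homogeneous space that is connected, locally connected and completely Baire, and whose compact subsets are all countable. By contrast, Hru\v{s}\'ak and van Mill showed that the existence of a connected meager example is independent of $\ZFC$. For the Euclidean spaces, we obtain the same partition from $\cofN=\cccc$, an assumption which follows from Martin's Axiom for countable posets and also holds in the random, Laver and Miller models.
\end{abstract}

\maketitle

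\section{Introduction}

All spaces in this article are separable and metrizable, and countable sets are allowed to be finite. We follow \cite{kechris} for descriptive set theory and \cite{bartoszynskijudah} for cardinal invariants. A space $X$ is \emph{countable dense homogeneous} (briefly, $\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$. A space is \emph{crowded} if it is non-empty and none of its points is isolated, and it is \emph{completely Baire} if all its closed subspaces are Baire. A subset of an uncountable Polish space is a \emph{Bernstein set} if neither it nor its complement contains a copy of $2^\omega$.

The classical examples of $\CDH$ spaces, such as $2^\omega$, $\RRR^d$ and $\ell_2$, owe this property to completeness (see \cite[Theorem 5.2]{andersoncurtisvanmill}). A central theme of the subject is to determine how far from Polish a $\CDH$ space can be without additional set-theoretic assumptions (see the survey \cite{hrusakvanmillo}). The crowded $\ZFC$ examples that we know from the literature are built from spaces of two kinds. Those of the first kind are $\lambda$-sets, hence meager (see \cite{farahhrusakmartinez}, \cite{hernandezgutierrezhrusakvanmill} and \cite{agostinimedinizdomskyy}). Those of the second kind have a dense Polish subspace. They first appeared in \cite{hernandezgutierrezhrusakvanmill}, and the following result (see \cite[Section 9]{medinic}) provides many more. A space is \emph{countably controlled} if each of its countable subsets is contained in a Polish subspace.

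\begin{theorem}[Medini]\label{controlled}
If $X$ is zero-dimensional and countably controlled then $X^\omega$ is $\CDH$.
\end{theorem}

Connectedness makes a real difference in this context. In fact, $\ZFC$ does not provide connected examples of the first kind (see \cite{hrusakvanmillc}).

\begin{theorem}[Hru\v{s}\'ak, van Mill]\label{independent}
The existence of a connected meager $\CDH$ space is independent of $\ZFC$.
\end{theorem}

Bernstein sets belong to neither kind, since they are Baire and contain no copies of $2^\omega$. The known constructions that make them $\CDH$ rely on additional axioms. The following is the standard result (see \cite{baldwinbeaudoin}, and the discussions in \cite{medinimilovich} and \cite{medinip}).

\begin{theorem}[Baldwin, Beaudoin]\label{bb}
Assume $\MAc$. Then $2^\omega$ has a $\CDH$ Bernstein subset.
\end{theorem}

Related examples, including connected subspaces of the plane, were obtained from $\CH$ by Fitzpatrick and Zhou \cite{fitzpatrickzhoub} and by Saltsman \cite{saltsman}. Together with Theorem \ref{independent}, these results lead to the following question.

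\begin{question}\label{mainquestion}
Is there in $\ZFC$ a crowded connected $\CDH$ space that contains no copies of $2^\omega$?
\end{question}

Our main result gives an affirmative answer.

\begin{theorem}\label{hilbert}
There exists a Bernstein subset $X$ of $\ell_2$ such that every open subspace of $X$ and every open subspace of $\ell_2\setminus X$ is $\CDH$.
\end{theorem}

In finite dimension our method falls short of a $\ZFC$ result. However, it needs much less than $\MAc$. That axiom is equivalent to $\covM=\cccc$, while the next theorem only asks for the largest cardinal in Cicho\'n's diagram to be $\cccc$.

\begin{theorem}\label{euclid}
Assume $\cofN=\cccc$, and let $1\leq d<\omega$. Then there exists a Bernstein subset $X$ of $\RRR^d$ such that every open subspace of $X$ and every open subspace of $\RRR^d\setminus X$ is $\CDH$.
\end{theorem}

Both results are special cases of Theorem \ref{main}. As in \cite{baldwinbeaudoin} and \cite{medinip}, the set $X$ and a group of homeomorphisms preserving it are built together, in $\cccc$ steps. The difficulty is to add a homeomorphism $h$ such that $h[A]=B$, where $A$ and $B$ are given countable dense sets, without creating an orbit that joins a point already placed in $X$ to a point already placed outside. This is where $\MAc$ is traditionally used. We will instead construct a family of $\cccc$ candidates for $h$ (see Proposition \ref{family}), and show that each potential conflict rules out only countably many of them (see Proposition \ref{countable}). The idea of replacing genericity by a large family of independent choices is old (see for example \cite{mycielski}). What makes it work here is that all our homeomorphisms differ from the identity by a limit of finite-rank Lipschitz maps, so they cannot undo a perturbation in a sufficiently remote direction. In $\RRR^d$ there are no remote directions, and a conflict will rule out a countable union of boundedly branching trees (see Proposition \ref{narrow}).

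We do not settle the question of Fitzpatrick and Zhou that motivated Theorem \ref{controlled}, namely for which $X\subseteq 2^\omega$ the power $X^\omega$ is $\CDH$ (see \cite{fitzpatrickzhoud}). The $\omega$-th powers of our examples are not $\CDH$ (see Corollary \ref{connectedexample}).

\section{Some preliminary notions}

From now on, $E$ will denote either the real Hilbert space $\ell_2$ or $\RRR^d$ for some $d\geq 1$, with the usual norm. We will often use the fact that every uncountable Borel subset of $E$ contains a copy of $2^\omega$ (see \cite[Theorem 13.6]{kechris}). The following proposition is folklore.

\begin{proposition}\label{bernstein}
Let $X$ be a Bernstein subset of $E$. Then $X$ is completely Baire, and its compact subsets are countable. If $E\neq\RRR$ then $X$ is also connected and locally connected.
\end{proposition}
\begin{proof}
The statement about compact sets is clear. If $Q$ were a closed copy of $\QQQ$ in $X$, then $\cl(Q)\setminus Q$ would be an uncountable Borel subset of $E$ missing $X$. So $X$ is completely Baire by a theorem of Hurewicz (see \cite[Section 21.F]{kechris}).

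Now assume that $E\neq\RRR$, and let $O$ be $E$ or an open ball. Suppose that $X\cap O$ is the disjoint union of non-empty relatively closed sets $P$ and $Q$. Since $X$ is dense, $O\subseteq\cl(P)\cup\cl(Q)$. The Borel set $C=O\cap\cl(P)\cap\cl(Q)$ misses $X$, so it is countable. But $O\setminus C$ is disconnected, while removing a countable set from an open convex set of dimension at least $2$ leaves a path-connected set.
\end{proof}

Let $p_0<p_1<\cdots$ be the prime numbers, and set $\#\sigma=\prod_{i<|\sigma|}p_i^{\sigma(i)+1}$ for $\sigma\in\omega^{<\omega}$. Notice that $\#$ is injective, and that
\begin{equation}\label{index}
|\sigma|\leq\#\sigma<\#(\sigma^\frown j)<\#(\sigma^\frown j')\quad\text{whenever }j<j'.
\end{equation}

We will say that $S\subseteq\omega^\omega$ is \emph{narrow} if there exists $K\in\omega$ such that, for every $\sigma\in\omega^{<\omega}$, the set $\{t(|\sigma|):t\in S\text{ and }\sigma\subseteq t\}$ has at most $K$ elements. Coverings by such sets were studied by Newelski and Ros{\l}anowski in \cite{newelskiroslanowski}. The assumption that we will actually use in finite dimension is the following.
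\begin{itemize}
\item[$(*)$] The space $\omega^\omega$ is not the union of fewer than $\cccc$ narrow sets.
\end{itemize}

A \emph{slalom} is a function $\phi:\omega\longrightarrow [\omega]^{<\omega}$ such that $|\phi(n)|\leq n$ for each $n$. It \emph{captures} $f\in\omega^\omega$ if $f(n)\in\phi(n)$ for all but finitely many $n$. By a theorem of Bartoszy\'nski, $\cofN$ is the least number of slaloms needed to capture every element of $\omega^\omega$ (see \cite[Section 2.3]{bartoszynskijudah} or \cite[Section 5]{blass}).

\begin{proposition}\label{cofinality}
If $\cofN=\cccc$ then $(*)$ holds.
\end{proposition}
\begin{proof}
Given $f\in\omega^\omega$, define $t_f\in\omega^\omega$ by $t_f(l)=\#(f\re 2^{(l+1)^2})$. Let $S$ be narrow, as witnessed by $K$, and set $\phi(n)=\{f(n):t_f\in S\}$. If $2^{l^2}\leq n<2^{(l+1)^2}$ then $f(n)$ is determined by $t_f(l)$, so $|\phi(n)|\leq K^{l+1}$. This is at most $n$ when $l$ is large. After changing finitely many values, $\phi$ becomes a slalom that captures every $f$ such that $t_f\in S$. Therefore, at least $\cofN$ narrow sets are needed to cover $\omega^\omega$.
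\end{proof}

\section{A group of homeomorphisms}

Denote by $\Lip(\theta)$ the Lipschitz constant of a map $\theta$. The bounded Lipschitz maps $\theta:E\longrightarrow E$ form a Banach space under the norm
$$
N(\theta)=\max\Big\{\sup_{x\in E}\|\theta(x)\|,\Lip(\theta)\Big\}.
$$
Let $\TT$ be the closed linear span, in this space, of the maps $x\mapsto\varphi(x)v$, where $v\in E$ and $\varphi:E\longrightarrow\RRR$ is bounded and Lipschitz. This is a variant of the Lipschitz approximable operators of \cite{jimenezvargas}. The following facts hold for every $\theta\in\TT$. In each case the operation is linear and bounded in $\theta$, and it maps the generators of $\TT$ to generators.
\begin{itemize}
\item If $f:E\longrightarrow E$ is Lipschitz then $\theta\circ f\in\TT$.
\item If $U:E\longrightarrow E$ is linear and bounded then $U\circ\theta\in\TT$.
\item If $r:E\longrightarrow [0,1]$ and $\Lip(r)\leq 1$, then $r\theta\in\TT$ and $N(r\theta)\leq 2N(\theta)$.
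\end{itemize}

Given a closed subset $F$ of $E$, define $r_F(x)=\min\{1,\dist(x,F)\}$, with the convention that $r_\varnothing=1$. Observe that
\begin{equation}\label{vanish}
\|\theta(x)\|\leq N(\theta)\,r_F(x)\quad\text{whenever $\theta$ vanishes on $F$.}
\end{equation}

\begin{definition}
We will denote by $\GG$ the set of all bijections $g:E\longrightarrow E$ such that $g$ and $g^{-1}$ are Lipschitz and $g-\id\in\TT$.
\end{definition}

\begin{proposition}\label{group}
The set $\GG$ is a group under composition. It contains $\id+\theta$ whenever $\theta\in\TT$ and $N(\theta)\leq 1/2$.
\end{proposition}
\begin{proof}
The first statement follows from the identities
$$
g\circ f-\id=(g-\id)\circ f+(f-\id)\quad\text{and}\quad g^{-1}-\id=-(g-\id)\circ g^{-1}.
$$
For the second, $\id+\theta$ multiplies each distance by a factor between $1/2$ and $3/2$. It is surjective because, for each $y$, the contraction $x\mapsto y-\theta(x)$ has a fixed point.
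\end{proof}

\section{A tree of homeomorphisms}

We will say that $\langle O,A,B\rangle$ is a \emph{task} if $O$ is a non-empty open subset of $E$, and $A$ and $B$ are countable dense subsets of $O$. A \emph{solution} of this task is an element $h$ of $\GG$ such that $h[A]=B$ and $h$ is the identity on $E\setminus O$. Throughout this section, fix a task $\langle O,A,B\rangle$ and set $Z=E\setminus O$.

An \emph{approximation} is a pair $\langle g,F\rangle$ satisfying the following conditions.
\begin{itemize}
\item $g-\id\in\TT$ and $N(g-\id)<1/2$.
\item $g$ is the identity on $Z$.
\item $F$ is a finite subset of $A$ and $g[F]\subseteq B$.
\end{itemize}
In this case $g\in\GG$ by Proposition \ref{group}, hence $g[O]=O$. The next lemma is the usual back-and-forth step.

\begin{lemma}\label{step}
Let $\langle g,F\rangle$ be an approximation, and let $a\in A$, $b\in B$ and $\varepsilon>0$. Then there exists an approximation $\langle g',F'\rangle$ such that $F\cup\{a\}\subseteq F'$, $b\in g'[F']$, $g'\re F=g\re F$ and $N(g'-g)<\varepsilon$.
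\end{lemma}
\begin{proof}
It is enough to show that each of $a$ and $b$ can be dealt with by an arbitrarily small change, since the two changes can then be made in succession. Let $r=r_{Z\cup F}$, and notice that $r$ is positive on $O\setminus F$.

If $a\notin F$, pick $b'\in B$ close to $g(a)$. Let $F'=F\cup\{a\}$ and
$$
g'(x)=g(x)+\frac{r(x)}{r(a)}\,(b'-g(a)).
$$
Then $g'(a)=b'$, and $N(g'-g)\leq\|b'-g(a)\|/r(a)$ can be made as small as we wish.

If $b\notin g[F]$ then $g^{-1}(b)\in O\setminus F$. Pick $a'\in A\setminus F$ close to $g^{-1}(b)$. Let $F'=F\cup\{a'\}$ and
$$
g'(x)=g(x)+\frac{r(x)}{r(a')}\,(b-g(a')).
$$
Then $g'(a')=b$, and $N(g'-g)\leq\|b-g(a')\|/r(a')$ tends to $0$ as $a'\to g^{-1}(b)$.
\end{proof}

The following proposition produces many solutions whose differences have a prescribed shape. It is crucial that the error in condition (\ref{shape}) is small relative to the weight $r_\sigma(x)$, because this weight can be arbitrarily close to $0$.

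\begin{proposition}\label{family}
Let $\Psi_m\in\TT$ and $0<\eta_m\leq 1$ be given for $m\in\omega$. Then there exist solutions $h_t$ for $t\in\omega^\omega$, numbers $\delta_m>0$ for $m\in\omega$, and functions $r_\sigma:E\longrightarrow [0,1]$ for $\sigma\in\omega^{<\omega}$ such that the following conditions hold.
\begin{enumerate}
\item\label{small} $N(h_t-\id)\leq 1/2$ for each $t$.
\item\label{positive} Each $r_\sigma$ is positive on $O\setminus A$.
\item\label{shape} If $s\re n=t\re n=\sigma$, $s(n)<t(n)$ and $m=\#(\sigma^\frown s(n))$, then $N(h_s-h_t)\leq 2^{-m}$ and
$$
\|h_s(x)-h_t(x)-\delta_m r_\sigma(x)\Psi_m(x)\|\leq\eta_m\delta_m r_\sigma(x)\quad\text{for every }x\in E.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Choose the $\delta_m$ recursively, so small that the numbers $c_m=\delta_m(2N(\Psi_m)+1)$ satisfy $c_m\leq 2^{-m-3}$ for each $m$, and $c_l\leq 2^{-l-2}\eta_m\delta_m$ whenever $m<l$. Then
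$$
\sum_{m\in\omega}c_m\leq\frac{1}{4}\quad\text{and}\quad\sum_{l>m}c_l\leq\frac{\eta_m\delta_m}{2}.
$$
Enumerate $A=\{a_n:n\in\omega\}$ and $B=\{b_n:n\in\omega\}$.

We will define approximations $\langle g_\sigma,F_\sigma\rangle$ for $\sigma\in\omega^{<\omega}$ such that
\begin{equation}\label{increment}
N(g_{\sigma^\frown j}-g_\sigma)\leq c_{\#(\sigma^\frown j)}
\end{equation}
for all $\sigma$ and $j$. Start with $g_\varnothing=\id$ and $F_\varnothing=\varnothing$. Given $\langle g_\sigma,F_\sigma\rangle$, where $|\sigma|=n$, set $r_\sigma=r_{Z\cup F_\sigma}$. Condition (\ref{positive}) is then clear. Fix $j\in\omega$, let $\tau=\sigma^\frown j$ and $m=\#\tau$, and define
$$
f_\tau=g_\sigma+\delta_m r_\sigma\Psi_m.
$$
Notice that $f_\tau$ agrees with $g_\sigma$ on $Z\cup F_\sigma$, and that $N(f_\tau-g_\sigma)\leq 2\delta_mN(\Psi_m)\leq c_m$. Since $\#$ is injective, it follows from (\ref{increment}) that $N(f_\tau-\id)\leq 1/4$. So $\langle f_\tau,F_\sigma\rangle$ is an approximation. Let $\langle g_\tau,F_\tau\rangle$ be obtained by applying Lemma \ref{step} to it, with $a=a_n$, $b=b_n$ and $\varepsilon=\eta_m\delta_m/2$. Then $N(g_\tau-g_\sigma)\leq c_m$, as required.

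For every $t\in\omega^\omega$, the sequence $\langle g_{t\re n}-\id:n\in\omega\rangle$ converges in $\TT$. Denote its limit by $h_t-\id$. Condition (\ref{small}) holds, hence $h_t\in\GG$. Furthermore, $h_t$ agrees with $g_{t\re n}$ on $Z\cup F_{t\re n}$ for each $n$. Therefore $h_t$ is the identity on $Z$, $h_t(a_n)\in B$ and $b_n\in h_t[A]$ for each $n$. In other words, $h_t$ is a solution.

To verify condition (\ref{shape}), let $\tau=\sigma^\frown s(n)$ and
$$
\theta=h_s-h_t-\delta_m r_\sigma\Psi_m=(g_\tau-f_\tau)+(h_s-g_\tau)-(h_t-g_\sigma).
$$
The sequences $s\re i$ for $i>n+1$ and $t\re i$ for $i>n$ are pairwise distinct, and $\#$ maps all of them above $m$ by (\ref{index}). Hence
$$
N(\theta)\leq\frac{\eta_m\delta_m}{2}+\sum_{l>m}c_l\leq\eta_m\delta_m.
$$
In particular, $N(h_s-h_t)\leq c_m\leq 2^{-m}$. Since $\theta$ vanishes on $Z\cup F_\sigma$, the remaining inequality follows from (\ref{vanish}).
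\end{proof}

\section{Words and contact points}

A \emph{word of length $k$} is a sequence $w=\langle g_0,\epsilon_1,g_1,\ldots,\epsilon_k,g_k\rangle$, where $k\geq 0$, each $g_i\in\GG$ and each $\epsilon_i\in\{-1,1\}$. We will refer to the $g_i$ as the \emph{coefficients} of $w$. Given $h\in\GG$, define
$$
w(h)=g_k\circ h^{\epsilon_k}\circ\cdots\circ g_1\circ h^{\epsilon_1}\circ g_0.
$$
Given also $x\in E$, we follow the computation of $w(h)(x)$ by setting
$$
u_1=g_0(x),\qquad v_i=h^{\epsilon_i}(u_i),\qquad u_{i+1}=g_i(v_i)\qquad\text{for }1\leq i\leq k,
$$
so that $u_{k+1}=w(h)(x)$. Let $x_i=u_i$ if $\epsilon_i=1$, and $x_i=v_i$ if $\epsilon_i=-1$. In both cases $\{u_i,v_i\}=\{x_i,h(x_i)\}$. We will call $x_1,\ldots,x_k$ the \emph{contact points} of $\langle w,h,x\rangle$.

\begin{definition}\label{conflict}
Assume that solutions $h_t$ of a task $\langle O,A,B\rangle$ are given for $t\in\omega^\omega$. Let $w$ be a word of positive length, and let $x,y\in E$. We will denote by $S(w,x,y)$ the set of all $t\in\omega^\omega$ such that $w(h_t)(x)=y$ and the contact points of $\langle w,h_t,x\rangle$ are pairwise distinct elements of $O\setminus A$.
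\end{definition}

In order to show that these sets are small, we need to compare two computations with the same $w$ and $x$. Let $h,\bar h\in\GG$ be such that $N(h-\id)\leq 1/2$ and $N(\bar h-\id)\leq 1/2$. Use $u_i$, $v_i$, $x_i$ for the points computed from $h$, and $\bar u_i$, $\bar v_i$, $\bar x_i$ for those computed from $\bar h$. Set
$$
\theta=\bar h-\id\quad\text{and}\quad e_i=\bar h(x_i)-h(x_i).
$$
Since $\bar h(\bar x_i)-h(x_i)=(\bar x_i-x_i)+\theta(\bar x_i)-\theta(x_i)+e_i$, for both values of $\epsilon_i$ we have
\begin{equation}\label{compare}
\bar v_i-v_i=(\bar u_i-u_i)+\epsilon_i\big(\theta(\bar x_i)-\theta(x_i)+e_i\big).
\end{equation}
In the next lemma, the maximum of the empty set is taken to be $0$.

\begin{lemma}\label{estimates}
For every word $w$ of length $k\geq 1$ there exists $C\geq 1$ such that the following hold for all $x$, $h$ and $\bar h$ as above, and all $1\leq i\leq k$.
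\begin{enumerate}
\item\label{upper} Both $\|\bar u_i-u_i\|$ and $\|\bar v_i-v_i\|$ are at most $C\max_l\|e_l\|$.
\item\label{tie} If $w(\bar h)(x)=w(h)(x)$ then $\|e_i\|\leq C\max_{l\neq i}\|e_l\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_i=\|\bar u_i-u_i\|$ and $\beta_i=\|\bar v_i-v_i\|$. Since $\|\theta(\bar x_i)-\theta(x_i)\|\leq\max\{\alpha_i,\beta_i\}/2$, it follows from (\ref{compare}) that
$$
\beta_i\leq 2(\alpha_i+\|e_i\|),\qquad\alpha_i\leq 2(\beta_i+\|e_i\|),\qquad\|e_i\|\leq 2(\alpha_i+\beta_i).
$$
If $L\geq 1$ is a Lipschitz constant for all the $g_i$ and their inverses, then we also have $\alpha_{i+1}\leq L\beta_i$ and $\beta_i\leq L\alpha_{i+1}$. Let $C'=(4L)^{k+1}$. Since $\alpha_1=0$, induction on $i$ gives
$$
\alpha_i\leq C'\max_{l<i}\|e_l\|\quad\text{and}\quad\beta_i\leq C'\max_{l\leq i}\|e_l\|.
$$
If $w(\bar h)(x)=w(h)(x)$ then $\alpha_{k+1}=0$, and downward induction on $i$ gives $\beta_i\leq C'\max_{l>i}\|e_l\|$. In this case $\|e_i\|\leq 2(\alpha_i+\beta_i)\leq 4C'\max_{l\neq i}\|e_l\|$. So $C=4C'$ is as desired.
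\end{proof}

\section{Counting conflicts in the Hilbert space}

In this section $E=\ell_2$. Fix linear isometries $U_m:E\longrightarrow E$ for $m\in\omega$ with pairwise orthogonal ranges, and denote by $U_m^*$ their adjoints. Then $U_m^*\circ U_m=\id$ and $\|U_m^*\|=1$.

\begin{lemma}\label{remote}
If $\theta\in\TT$ then $\Lip(U_m^*\circ\theta)\to 0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
For every $v\in E$ we have $\sum_m\|U_m^*(v)\|^2\leq\|v\|^2$, hence $U_m^*(v)\to 0$. This proves the lemma for the generators of $\TT$, and so for their linear combinations. The general case follows because $\Lip(U_m^*\circ\theta)\leq N(\theta)$ for all $m$ and $\theta$.
\end{proof}

\begin{lemma}\label{marker}
There exists $\Phi\in\TT$ such that $N(\Phi)\leq 1$ and $\Phi(x_1),\ldots,\Phi(x_k)$ are linearly independent whenever $x_1,\ldots,x_k\in E$ are pairwise distinct.
\end{lemma}
\begin{proof}
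Let $\{\langle q_j,\rho_j\rangle:j\in\omega\}$ enumerate the product of a countable dense subset of $E$ with $\QQQ\cap (0,1]$. Let $\{\mathbf{b}_j:j\in\omega\}$ be an orthonormal basis of $E$, and define
$$
\Phi(x)=\sum_{j\in\omega}2^{-j-1}\max\{0,\rho_j-\|x-q_j\|\}\,\mathbf{b}_j.
$$
The $j$-th summand is a generator of $\TT$ of norm at most $2^{-j-1}$. So $\Phi\in\TT$ and $N(\Phi)\leq 1$. Given distinct $x_1,\ldots,x_k$ and $1\leq i\leq k$, there exists $j$ such that the open ball with center $q_j$ and radius $\rho_j$ contains $x_i$ and no other $x_l$. Then $\Phi(x_i)$ is the only one of the $k$ vectors whose $j$-th coordinate is non-zero.
\end{proof}

\begin{proposition}\label{countable}
Assume that $E=\ell_2$. Then every task has solutions $h_t$ for $t\in\omega^\omega$ such that all the sets $S(w,x,y)$ are countable.
\end{proposition}
\begin{proof}
Apply Proposition \ref{family} with $\Psi_m=U_m\circ\Phi$ and $\eta_m=2^{-m}$, where $\Phi$ is given by Lemma \ref{marker}. Fix a word $w=\langle g_0,\epsilon_1,\ldots,\epsilon_k,g_k\rangle$ with $k\geq 1$, fix $x,y\in E$, and let $S=S(w,x,y)$. It will be enough to show that $S$ is discrete.

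So fix $t\in S$, and let $x_1,\ldots,x_k$ be the contact points of $\langle w,h_t,x\rangle$. Since they are distinct, there exists $c>0$ such that
\begin{equation}\label{lower}
\Big\|\sum_{i=1}^k\mu_i\Phi(x_i)\Big\|\geq c\max_i|\mu_i|\quad\text{for all }\mu_1,\ldots,\mu_k\in\RRR.
\end{equation}
Let $C$ be given by Lemma \ref{estimates}, and define
$$
\gamma_m=2^{-m}+\max\big\{\Lip\big(U_m^*\circ(g-\id)\big):g\in\{g_1,\ldots,g_k,h_t\}\big\}.
$$
Notice that $\gamma_m\to 0$ by Lemma \ref{remote}.

Now let $s\in S\setminus\{t\}$. Let $n$ be minimal such that $s(n)\neq t(n)$, let $\sigma=t\re n$, and let $m=\#(\sigma^\frown\min\{s(n),t(n)\})$. We will use the notation of Section 5 with $h=h_t$ and $\bar h=h_s$. Set $\lambda_i=\delta_m r_\sigma(x_i)$ and $R=\max_i\lambda_i$. Then $R>0$, because the $x_i$ belong to $O\setminus A$. By condition (\ref{shape}) of Proposition \ref{family}, there exists $\zeta\in\{-1,1\}$ such that
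\begin{equation}\label{error}
\|e_i-\zeta\lambda_iU_m(\Phi(x_i))\|\leq 2^{-m}R\quad\text{for each }i.
\end{equation}
In particular $\|e_i\|\leq 2R$. By Lemma \ref{estimates}(\ref{upper}), it follows that $\|\bar x_i-x_i\|\leq 2CR$ and $\|\bar v_i-v_i\|\leq 2CR$.

Let $\theta_i=g_i-\id$, so that $\bar u_{i+1}-u_{i+1}=(\bar v_i-v_i)+\theta_i(\bar v_i)-\theta_i(v_i)$. Combine this with (\ref{compare}) and sum over $i$. Since $\bar u_1=u_1$ and $\bar u_{k+1}=y=u_{k+1}$, we obtain
$$
0=\sum_{i=1}^k\epsilon_ie_i+\sum_{i=1}^k\epsilon_i\big(\theta(\bar x_i)-\theta(x_i)\big)+\sum_{i=1}^k\big(\theta_i(\bar v_i)-\theta_i(v_i)\big),
$$
where $\theta=h_s-\id$. Each $U_m^*\circ\theta_i$ has Lipschitz constant at most $\gamma_m$. The same holds for $U_m^*\circ\theta$, because $N(h_s-h_t)\leq 2^{-m}$. So applying $U_m^*$ gives
$$
\Big\|\sum_{i=1}^k\epsilon_iU_m^*(e_i)\Big\|\leq 4kC\gamma_mR.
$$
Using (\ref{lower}) and (\ref{error}), we conclude that
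$$
cR\leq\Big\|\sum_{i=1}^k\epsilon_i\lambda_i\Phi(x_i)\Big\|\leq k(4C\gamma_m+2^{-m})R.
$$
Therefore $c\leq k(4C\gamma_m+2^{-m})$, which is only possible for finitely many values of $m$. Since $n\leq m$, this gives a bound on $n$ that does not depend on $s$. Hence $t$ is isolated in $S$.
\end{proof}

\section{Counting conflicts in Euclidean spaces}

In finite dimension, we will distinguish the contact points by the size of the perturbation instead of its direction. The weights $r_\sigma(x_i)$ can then make two of these sizes comparable. The point of the next proof is that this happens a bounded number of times at each node.

\begin{proposition}\label{narrow}
Assume that $E=\RRR^d$. Then every task has solutions $h_t$ for $t\in\omega^\omega$ such that each set $S(w,x,y)$ is a countable union of narrow sets.
\end{proposition}
\begin{proof}
Denote by $z(1),\ldots,z(d)$ the coordinates of $z\in E$, and define
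$$
\varphi_m(z)=\exp\Big(\sum_{j=1}^d m^{j+1}\arctan z(j)\Big).
$$
Each $\varphi_m$ is bounded and Lipschitz, and $0<\inf\varphi_m\leq 1$. Fix a unit vector $v\in E$, and apply Proposition \ref{family} with $\Psi_m=\varphi_mv$ and $\eta_m=\frac{1}{2}\inf\varphi_m$. Whenever $s$, $t$, $\sigma$ and $m$ are as in condition (\ref{shape}) of that proposition, we have
\begin{equation}\label{size}
\tfrac{1}{2}\delta_mr_\sigma(z)\varphi_m(z)\leq\|h_s(z)-h_t(z)\|\leq\tfrac{3}{2}\delta_mr_\sigma(z)\varphi_m(z)\quad\text{for every }z\in E.
\end{equation}

Fix a word $w$ of length $k\geq 1$, fix $x,y\in E$, and let $S=S(w,x,y)$. Let $C$ be given by Lemma \ref{estimates}. For $t\in S$ and $n\in\omega$, define
$$
J(t,n)=\{j<t(n):(t\re n)^\frown j\subseteq s\text{ for some }s\in S\}.
$$
We claim that, for every $t\in S$, the inequality $|J(t,n)|\leq\binom{k}{2}$ holds for all but finitely many $n$.

Fix $t\in S$, and let $x_1,\ldots,x_k$ be the contact points of $\langle w,h_t,x\rangle$. If $i\neq l$ then $x_i\neq x_l$, so
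$$
P_{i,l}(m)=\log\varphi_m(x_i)-\log\varphi_m(x_l)
$$
is a polynomial in $m$ of degree at least $2$. Therefore, we can fix $n_0\in\omega$ such that
\begin{equation}\label{spread}
|P_{i,l}(m')-P_{i,l}(m)|>2\log(3C)\quad\text{whenever $i\neq l$ and $n_0\leq m<m'$.}
\end{equation}
Let $n\geq n_0$ and $\sigma=t\re n$. Consider $j\in J(t,n)$, as witnessed by $s$. Let $m=\#(\sigma^\frown j)$, and notice that $m\geq n_0$. Set $\lambda_i=r_\sigma(x_i)\varphi_m(x_i)$, which is positive, and pick $i$ such that $\lambda_i$ is maximal. Apply Lemma \ref{estimates}(\ref{tie}) with $h=h_t$ and $\bar h=h_s$. Since $e_i\neq 0$ by (\ref{size}), there exists $l\neq i$ such that $\|e_i\|\leq C\|e_l\|$. Using (\ref{size}) again, we see that $\lambda_l\leq\lambda_i\leq 3C\lambda_l$. Hence
\begin{equation}\label{window}
\big|\log r_\sigma(x_i)-\log r_\sigma(x_l)+P_{i,l}(m)\big|\leq\log(3C).
\end{equation}
This condition is symmetric in $i$ and $l$, and its first two terms do not depend on $j$. Since distinct values of $j$ give distinct values of $m$, it follows from (\ref{spread}) that each pair $\{i,l\}$ satisfies (\ref{window}) for at most one $j$. This proves the claim.

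Given $\tau\in\omega^{<\omega}$, let
$$
S_\tau=\Big\{t\in S:\tau\subseteq t\text{ and }|J(t,n)|\leq\tbinom{k}{2}\text{ for all }n\geq|\tau|\Big\}.
$$
By the claim, $S$ is the union of these countably many sets. Assume that $t_0,\ldots,t_K\in S_\tau$, where $K\geq 1$, agree below $n$ and satisfy $t_0(n)<\cdots<t_K(n)$. Then $n\geq|\tau|$ and $K\leq|J(t_K,n)|\leq\binom{k}{2}$. So each $S_\tau$ is narrow.
\end{proof}

\section{The main result}

We will say that $\langle\HH,D,\chi\rangle$ is an \emph{invariant coloring} if $\HH$ is a subgroup of $\GG$, the set $D\subseteq E$ is a union of $\HH$-orbits, and $\chi:D\longrightarrow 2$ is constant on each of these orbits. Its \emph{size} is $\max\{\omega,|\HH|,|D|\}$. Invariant colorings are ordered by inclusion in each coordinate. The following lemma takes the place of Martin's Axiom.

\begin{lemma}\label{extend}
Assume that $E=\ell_2$, or that $E=\RRR^d$ and $(*)$ holds. Let $\langle\HH,D,\chi\rangle$ be an invariant coloring of size $\kappa<\cccc$. Let $\langle O,A,B\rangle$ be a task such that $A\cup B\subseteq D$ and $\chi$ is constant on $A\cup B$. Then $\langle\HH,D,\chi\rangle$ extends to an invariant coloring of size $\kappa$ whose group contains a solution of this task.
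\end{lemma}
\begin{proof}
Let $h_t$ for $t\in\omega^\omega$ be given by Proposition \ref{countable} or Proposition \ref{narrow}. Consider the sets $S(w,x,y)$, where $x,y\in D$ and $w$ is a word of positive length with coefficients in $\HH$. If $E=\ell_2$ then their union has size at most $\kappa$. If $E=\RRR^d$ then it is a union of at most $\kappa$ narrow sets. In both cases, we can fix $t\in\omega^\omega$ outside this union. Let $h=h_t$, and let $\HH'$ be the group generated by $\HH\cup\{h\}$.

We claim that $\chi(x)=\chi(y)$ whenever $x,y\in D$ belong to the same $\HH'$-orbit. Otherwise, there exist $x,y\in D$ and a word $w=\langle g_0,\epsilon_1,\ldots,\epsilon_k,g_k\rangle$ with coefficients in $\HH$ such that $w(h)(x)=y$ and $\chi(x)\neq\chi(y)$. Choose $x$, $y$ and $w$ so that $k$ is minimal. Then $k\geq 1$, because $\chi$ is constant on $\HH$-orbits. Let $u_i$, $v_i$ and $x_i$ be as in Section 5. We will rule out three possibilities.
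\begin{itemize}
\item Suppose that $x_i\notin O$. Then $u_i=v_i$. Replacing $g_{i-1},\epsilon_i,g_i$ with the single coefficient $g_i\circ g_{i-1}$ yields a shorter word that takes $x$ to $y$.
\item Suppose that $x_i\in A$. Then $u_i,v_i\in A\cup B\subseteq D$, and $\chi(u_i)=\chi(v_i)$. The words $\langle g_0,\ldots,g_{i-1}\rangle$ and $\langle g_i,\ldots,g_k\rangle$ are shorter than $w$. They take $x$ to $u_i$ and $v_i$ to $y$ respectively. By minimality, $\chi(x)=\chi(u_i)=\chi(v_i)=\chi(y)$.
\item Suppose that $x_i=x_l$, where $i<l$. Then $v_l\in\{u_i,v_i\}$. If $v_l=u_i$, replace $g_{i-1},\epsilon_i,\ldots,\epsilon_l,g_l$ with $g_l\circ g_{i-1}$. If $v_l=v_i$, replace $g_i,\epsilon_{i+1},\ldots,\epsilon_l,g_l$ with $g_l$. Either way, we obtain a shorter word that takes $x$ to $y$.
\end{itemize}
Therefore, the contact points are pairwise distinct elements of $O\setminus A$. This means that $t\in S(w,x,y)$, contradicting the choice of $t$. The claim is proved.

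Finally, let $D'=\{g(x):g\in\HH'\text{ and }x\in D\}$, and set $\chi'(g(x))=\chi(x)$ for $g\in\HH'$ and $x\in D$. The function $\chi'$ is well-defined by the claim, and $\langle\HH',D',\chi'\rangle$ is the desired extension.
\end{proof}

\begin{theorem}\label{main}
Assume that $E=\ell_2$, or that $E=\RRR^d$ and $(*)$ holds. Then there exists a Bernstein subset $X$ of $E$ with the following property. For every task $\langle O,A,B\rangle$ such that $A\cup B\subseteq X$ or $A\cup B\subseteq E\setminus X$, there exists a solution $h$ such that $h[X]=X$. In fact, there are $2^\cccc$ pairwise non-homeomorphic sets $X$ of this kind.
\end{theorem}
\begin{proof}
Fix the following enumerations.
\begin{itemize}
\item $\{z_\alpha:\alpha<\cccc\}$ lists all points of $E$.
\item $\{K_\alpha:\alpha<\cccc\}$ lists all copies of $2^\omega$ in $E$.
\item $\{\langle O_\alpha,A_\alpha,B_\alpha\rangle:\alpha<\cccc\}$ lists all tasks, each of them cofinally often.
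\end{itemize}
Also fix a function $\xi:\cccc\longrightarrow 2$. We will construct an increasing sequence of invariant colorings $\langle\HH_\alpha,D_\alpha,\chi_\alpha\rangle$ for $\alpha<\cccc$, where the $\alpha$-th one has size at most $\max\{\omega,|\alpha|\}$. All choices will be made according to a fixed well-order that does not depend on $\xi$.

Start with $\langle\{\id\},\varnothing,\varnothing\rangle$, and take unions at limit stages. To pass from $\alpha$ to $\alpha+1$, extend the current coloring in three steps.
\begin{enumerate}
\item If $A_\alpha\cup B_\alpha\subseteq D_\alpha$ and $\chi_\alpha$ is constant on this set, use Lemma \ref{extend} to add a solution of $\langle O_\alpha,A_\alpha,B_\alpha\rangle$ to the group.
\item Pick three uncolored points of $K_\alpha$ that belong to distinct orbits of the current group. This is possible because $|K_\alpha|=\cccc$, while the current coloring has size less than $\cccc$. Give their orbits the colors $0$, $1$ and $\xi(\alpha)$ respectively.
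\item If $z_\alpha$ is still uncolored, give its orbit the color $0$.
\end{enumerate}
None of these steps increases the size.

Let $\HH=\bigcup_{\alpha<\cccc}\HH_\alpha$ and $\chi=\bigcup_{\alpha<\cccc}\chi_\alpha$. The domain of $\chi$ is $E$ by the third step. Set $X=X_\xi=\chi^{-1}(0)$, and notice that $g[X]=X$ for every $g\in\HH$. The second step guarantees that $X$ is a Bernstein set. Now let $\langle O,A,B\rangle$ be a task such that $\chi$ is constant on $A\cup B$. Since $\cccc$ has uncountable cofinality, there exists $\alpha<\cccc$ such that $A\cup B\subseteq D_\alpha$ and $\langle O,A,B\rangle=\langle O_\alpha,A_\alpha,B_\alpha\rangle$. By the first step, $\HH$ contains a solution of this task.

It remains to count. If $\alpha$ is minimal such that $\xi(\alpha)\neq\xi'(\alpha)$, then the constructions for $\xi$ and $\xi'$ pick the same three points at stage $\alpha$ and give different colors to the last one. So the $2^\cccc$ sets $X_\xi$ are pairwise distinct. A separable space admits at most $\cccc$ continuous maps into $E$, hence each $X_\xi$ is homeomorphic to at most $\cccc$ of the others.
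\end{proof}

\begin{proof}[Proof of Theorems \ref{hilbert} and \ref{euclid}]
By Proposition \ref{cofinality}, Theorem \ref{main} applies in both cases. Let $X$ be given by that theorem, and let $Y$ be either $X$ or $E\setminus X$. Every non-empty open subspace of $Y$ has the form $Y\cap O$, where $O$ is open in $E$. Let $A$ and $B$ be countable dense subsets of $Y\cap O$. Since $Y$ is dense in $E$, the triple $\langle O,A,B\rangle$ is a task. Let $h$ be a solution such that $h[X]=X$. Then $h[Y]=Y$ and $h[O]=O$, so $h$ restricts to a homeomorphism of $Y\cap O$ that maps $A$ onto $B$.
\end{proof}

\section{Consequences and open questions}

The following corollary answers Question \ref{mainquestion}. For its last item, we use the result of Hern\'andez-Guti\'errez that a crowded space $X$ must contain a copy of $2^\omega$ if $X^\omega$ is $\CDH$ (see \cite[Corollary 2.5]{hernandezgutierrez}).

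\begin{corollary}\label{connectedexample}
There exist $2^\cccc$ pairwise non-homeomorphic crowded spaces $X$ with the following properties.
\begin{itemize}
\item Every open subspace of $X$ is $\CDH$.
\item $X$ is connected, locally connected and completely Baire.
\item Every compact subset of $X$ is countable.
\item $X^\omega$ is not $\CDH$.
\end{itemize}
If $\cofN=\cccc$ then these spaces can be taken to be subspaces of the plane.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $E=\ell_2$ or $E=\RRR^2$, then use Proposition \ref{bernstein}.
\end{proof}

By a theorem of Henderson \cite{henderson}, every separable metrizable manifold modeled on $\ell_2$ is homeomorphic to an open subset of $\ell_2$. By the Anderson--Kadec theorem (see \cite[Chapter VI]{bessagapelczynski}), every infinite-dimensional separable Fr\'echet space is homeomorphic to $\ell_2$. So Theorem \ref{hilbert} has the following consequence.

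\begin{corollary}
Every non-empty manifold modeled on $\ell_2$ can be partitioned into two $\CDH$ Bernstein sets. In particular, this holds for $\RRR^\omega$ and for every infinite-dimensional separable Banach space.
\end{corollary}

The equality $\cofN=\cccc$ holds in the Cohen, random, Hechler, Laver, Mathias and Miller models (see \cite[Section 11]{blass}). On the other hand, even $(*)$ fails in the Sacks model, where every real is a branch through a binary tree from the ground model (see \cite{newelskiroslanowski}). We do not know whether Theorem \ref{euclid} needs any assumption.

\begin{question}
Is there in $\ZFC$ a $\CDH$ Bernstein subset of the plane?
\end{question}

Finally, our homeomorphisms are built from the linear structure of $E$, so our proof does not apply to the Hilbert cube.

\begin{question}
Is there in $\ZFC$ a $\CDH$ Bernstein subset of $[0,1]^\omega$?
\end{question}

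\end{document}
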